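\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\bn}{\overline\nabla}

\begin{document}

\title[Clustering boundary layers]{On the Malchiodi--Ni--Wei solutions in domains without symmetry: clustering boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neumann problem
$$
\ve^2\Delta u-u+u^p=0,\quad u>0\quad\mbox{in }\Omega,\qquad \partial_\nu u=0\quad\mbox{on }\partial\Omega,
$$
in a smooth bounded domain of $\R^n$, for any $n\ge2$ and any $p>1$. Malchiodi, Ni and Wei found radial solutions in a ball with several layers clustering at the boundary. We remove the symmetry and let the number of layers grow at an almost optimal rate.

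(1). Let $\Sigma$ be a component of $\partial\Omega$ with positive mean curvature, and let $\theta<1$. Outside a set of $\ve$ whose measure in $(0,r)$ is smaller than any power of $r$, there is a solution with $N$ layers clustering at $\Sigma$ for every $N\le\ve^{-\theta}$. The distances between the layers are given explicitly.

(2). Conversely, such clusters can exist only if the mean curvature of $\Sigma$ is nonnegative.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with layered solutions of
\begin{equation}\label{P}
\ve^2\Delta u-u+u^p=0,\quad u>0\quad\mbox{in }\Omega,\qquad \partial_\nu u=0\quad\mbox{on }\partial\Omega .
\end{equation}
Here $\Omega\subset\R^n$ is a smooth bounded domain, $n\ge2$, $p>1$, and $\ve>0$ is small. The problem describes steady states in models of chemotaxis and of pattern formation, see \cite{LNT,Ni}.

\medskip
\noindent$\bullet$ For subcritical $p$ there are solutions concentrating at points \cite{LNT,NT}. The question of how many points can occur was studied by Lin, Ni and Wei \cite{LNW}, and the optimal order $\ve^{-n}$ was reached by Ao, Wei and Zeng \cite{AWZ}.

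\medskip
\noindent$\bullet$ Ni \cite{Ni} conjectured that solutions can also concentrate on sets of positive dimension. Malchiodi and Montenegro \cite{MM1,MM2} constructed, along a sequence $\ve\to0$, solutions with a single layer whose crest lies on $\partial\Omega$. Concentration on minimal submanifolds of $\partial\Omega$ was obtained in \cite{MaM}.

\medskip
\noindent$\bullet$ In a ball, layers can also stand off the boundary. Ambrosetti, Malchiodi and Ni \cite{AMN} found a radial solution with one layer at distance of order $\ve|\log\ve|$ from the boundary. For each fixed $N$, Malchiodi, Ni and Wei \cite{MNW} found radial solutions with $N$ such layers, at mutual distances of the same order. Radial clusters with an unbounded number of layers were studied for the Schr\"odinger equation in \cite{FM}. These works reduce the problem to an ordinary differential equation, and they leave the following question.

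\smallskip
\noindent{\bf Problem 1.} {\em Do the clusters of \cite{MNW} exist in domains without symmetry? If so, how many layers can they contain?}
\smallskip

We know of no published construction of these clusters without symmetry, even for fixed $N$. The closest nonsymmetric results concern a fixed number of layers in other situations. Wei and Yang \cite{WY} found clusters for \eqref{P} along an interior segment of a planar domain. For the Allen--Cahn equation, clusters governed by Toda systems were constructed in \cite{dPKW,dPKWY}, and a single interface near a mean convex boundary in \cite{MW}.

\medskip
Let $\Sigma$ be a connected component of $\partial\Omega$. Let $H$ be the sum of its principal curvatures, with the sign that makes $H>0$ for a ball. Our only assumption is

\begin{itemize}
\item[\bf(A).] {\em $H>0$ everywhere on $\Sigma$.}
\end{itemize}

A point of a fixed small collar $\Omega_0$ of $\Sigma$ in $\overline\Omega$ is described by its projection $y\in\Sigma$ and its distance $t$ to $\Sigma$. The profile of a layer is the even homoclinic solution of $w''-w+w^p=0$,
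\begin{equation}\label{w}
w(x)=Ae^{-|x|}\big(1+e^{-(p-1)|x|}\big)^{-\frac2{p-1}},\qquad A=(2p+2)^{\frac1{p-1}} .
\end{equation}
We put $m=\int_\R (w')^2$.

\begin{theorem}\label{main}
Let $n\ge2$, $p>1$ and $0<\theta<1$, and assume {\bf(A)}. There are $\mu>0$ and a set $\mathcal E\subset(0,1)$, whose outer measure satisfies
$$
|\mathcal E\cap(0,r)|=O(r^q)\quad\mbox{as }r\to0,\quad\mbox{for every }q,
$$
with the following property. For every $\ve\in(0,1)\setminus\mathcal E$ and every integer $1\le N\le\ve^{-\theta}$, problem \eqref{P} has a solution $u$ such that
\begin{equation}\label{shape}
\Big|u-\sum_{j=1}^Nw\Big(\frac t\ve-f_j(y)\Big)\Big|\le\ve^\mu\quad\mbox{in }\Omega_0,\qquad u\le\ve^\mu\quad\mbox{in }\Omega\setminus\Omega_0 .
\end{equation}
The functions $f_j$ are smooth on $\Sigma$. With the convention $f_0=-f_1$, they satisfy
\begin{equation}\label{gaps}
\Big|f_j-f_{j-1}-\log\frac{2A^2}{m\,\ve\,(N-j+1)H}\Big|\le\ve^\mu,\qquad j=1,\dots,N.
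\end{equation}
\end{theorem}

Our second result shows that the sign in {\bf(A)} is forced. Write $\nabla_Tu$ for the part of $\nabla u$ orthogonal to $\nabla t$, and let
$$
\mathfrak e(u)=\frac{\ve^2}2|\nabla u|^2+\frac{u^2}2-\frac{u^{p+1}}{p+1}.
$$

\begin{theorem}\label{converse}
Let $u_\ve$ solve \eqref{P} along a sequence $\ve\to0$, with $u_\ve\le1$ on $\Sigma$. Suppose that there are numbers $M_\ve>0$ such that
$$
\frac1{M_\ve}\int_{\Omega_0}\mathfrak e(u_\ve)\,\zeta\to\int_\Sigma\zeta,\qquad
\frac{\ve^2}{M_\ve}\int_{\Omega_0}|\nabla u_\ve|\big(|\nabla_Tu_\ve|+t|\nabla u_\ve|\big)\to0
$$
for all $\zeta\in C^\infty(\overline{\Omega_0})$. Then $H\ge0$ on $\Sigma$.
\end{theorem}

These hypotheses say that the energy concentrates on $\Sigma$ in nearly parallel layers, none of which sits on $\Sigma$. The solutions that we construct satisfy them with $M_\ve=m\ve N$.

\begin{remark}
A bounded domain has room for only $O(\ve^{-1})$ parallel layers of width $\ve$. The range of $\theta$ is therefore optimal up to the endpoint. Different $N$ give different solutions, so \eqref{P} has at least $\lfloor\ve^{-\theta}\rfloor$ solutions for small $\ve\notin\mathcal E$, however large $p$ is. We make no claim for $\ve\in\mathcal E$, or when $H\ge0$ has zeros.
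\end{remark}

\begin{remark}
Two resonances appear once radial symmetry is dropped. The instability of $w$ produces one at wavelength $\ve$ along $\Sigma$. The attraction between the layers produces another, at wavelengths ranging from $(\ve/N)^{1/2}$ to $(\ve N)^{1/2}$. As in \cite{MM2,MaM,dPKWY}, we build an approximate solution of arbitrarily high order and then select $\ve$. The idea of following the eigenvalues as $\ve$ varies is taken from \cite{MM1,MM2}.
\end{remark}

\begin{remark}
The main difficulty is uniformity in $N$. The force between neighbouring layers can be as large as $\ve N$, and the usual expansions give it only up to an error $(\ve N)^{1+\sigma}$, with $\sigma>0$ small. This error may far exceed the curvature force $\ve$ on a layer, and also the smallest eigenvalue of the linearized Toda system, which is about $\ve/N$. We avoid the loss by using translation invariance twice. The positions of the layers are found from an exact balance of momentum. The small eigenvalues are computed with test functions made from the approximate solution and its normal derivative.
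\end{remark}

The paper is organized as follows.
\begin{itemize}
\item[1.] Section \ref{s2} introduces coordinates that move with the layers, and proves Theorem \ref{converse}.
\item[2.] Section \ref{s3} states the two main propositions and passes from an approximate solution to a true one.
\item[3.] Section \ref{s4} constructs the approximate solution.
\item[4.] Sections \ref{s5} and \ref{s6} study the linearized operator and select $\ve$. One computation is deferred to Appendix \ref{app}.
\end{itemize}

\section{Geometric preliminaries}\label{s2}

\subsection{Fermi coordinates and the sign of the curvature}
In $\Omega_0$ the Euclidean metric is $dt^2+g_t$, and the volume element is $J(y,t)\,dt\,d\sigma$, where $d\sigma$ is the area element of $\Sigma$. With $H_t=-\partial_t\log J$ we have $H_0=H$ and
$$
\Delta=\partial_t^2-H_t\partial_t+\Delta_{g_t}.
$$

\begin{proof}[Proof of Theorem \ref{converse}]
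The tensor $\mathfrak e(u)I-\ve^2\nabla u\otimes\nabla u$ is divergence free. Test it with $Y=\zeta(y)\rho(t)\nabla t$, where $\zeta\ge0$ and $\rho$ is a cut-off function equal to $1$ near $t=0$. The Neumann condition gives
$$
\int_\Sigma\zeta\,\mathfrak e(u)=-\int_\Omega\mathfrak e(u)\operatorname{div}Y+\ve^2\int_\Omega DY(\nabla u,\nabla u).
$$
The left side is nonnegative because $u\le1$ on $\Sigma$. Moreover $\operatorname{div}Y=-\zeta H$ on $\Sigma$, and
$|DY(\nabla u,\nabla u)|\le C|\nabla u|(|\nabla_Tu|+t|\nabla u|)$.
Dividing by $M_\ve$ and passing to the limit, we get $\int_\Sigma\zeta H\ge0$.
\end{proof}

\subsection{Coordinates attached to the layers}
From now on we assume {\bf(A)}. We work on one interval $\ve=e^\tau\in[\ve_0,2\ve_0]$ at a time, with $\ve_0$ small, and fix $1\le N\le\ve_0^{-\theta}$. Set
$$
\sigma=\min\Big\{1,\frac{p-1}2\Big\},\qquad \eta=\ve_0^{1-\theta},\qquad \kappa=\eta^{\sigma/8},\qquad \Lambda=|\log\kappa| .
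$$
Thus $\ve_0\le\ve_0N\le\eta\le\kappa^8$. For $j=1,\dots,N$ put
$$
N_j=N-j+1,\qquad \ell_j=-\log(\ve_0N_j),
$$
so that $8\Lambda\le|\log\eta|\le\ell_j\le|\log\ve_0|$. The reference positions of the layers and of the midpoints between them are
$$
s_1=\frac{\ell_1}2,\qquad s_j=s_{j-1}+\ell_j,\qquad r_j=s_j-\frac{\ell_j}2 .
$$
Note that $r_1=0$. Let
$$
L=r_{N+1}=s_N+|\log\ve_0|^2,\qquad \cC=\Sigma\times[0,L],\qquad \omega(s)=\exp\big(-\min_j|s-s_j|\big).
$$

\noindent{\bf Notation.} We write $F\lesssim G$ if $F\le C|\log\ve_0|^CG$. For a smooth function $F$ of $(y,\tau,s)$ and a positive weight $\rho$, we write $F\in\cO(\rho)$ if
$$
|\partial^\alpha F|\lesssim\rho\quad\mbox{for every multi-index }\alpha\mbox{ in }(y,\tau,s).
$$
Derivatives in $y$ are taken in a fixed finite atlas. Constants may depend on $\Omega,p,\theta,\alpha$ and on the order of approximation, but never on $\ve_0$, $N$ or $j$. If the data depend on a further parameter in $[0,1]$, we count it among the variables. No proof below is affected by this.

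\medskip
Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi(s)+\chi(-s)=1$. The function
$$
e^*(y,\tau)=\log\frac{2A^2\ve_0}{m\ve H(y)}
$$
is bounded together with all its derivatives. Given functions $e_j(y,\tau)$ with $e_j-e^*\in\cO(\kappa)$, we define the coordinate $s$ by
\begin{equation}\label{X}
\frac t\ve=x=X(y,\tau,s):=s-\frac{e_1}2+\sum_{j=1}^Ne_j\,\chi\Big(\frac{s-r_j}R\Big).
\end{equation}
The constant $R$ is fixed so large that $\frac12\le X_s\le\frac32$. We have $X=0$ at $s=0$, and we extend $X$ as an odd function of $s$. The layers will lie at $x=f_j:=X(s_j)$. With $f_0=-f_1$, their distances are
\begin{equation}\label{d}
d_j:=f_j-f_{j-1}=\ell_j+e_j ,
\end{equation}
and $X(r_j)=f_j-d_j/2$.

\subsection{Local form of the equation}
Let $\partial_k$ be the derivative in $y_k$ at fixed $s$, and let $X_k=\partial_kX$. Put
$$
\partial_x=X_s^{-1}\partial_s,\qquad D_k=\ve\partial_k-\ve X_k\partial_x .
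$$
Thus $D_k$ is $\ve$ times the derivative in $y_k$ at fixed $x$, and it commutes with $\partial_x$. From \eqref{X},
\begin{equation}\label{Xest}
X_s,\ \partial_xX_k\in\cO(1),\qquad \ve X,\ \ve X_k\in\cO(\eta).
\end{equation}
In particular $\cC$ represents a thin part of $\Omega_0$. There the equation reads $S(U)=0$, where
\begin{equation}\label{S}
S(U)=U_{xx}-U+U^p+BU,\qquad B=-\ve H_t\partial_x+g^{kl}D_kD_l+\ve\Gamma^kD_k .
\end{equation}
Here $H_t$, $g^{kl}$ and $\Gamma^k$ are smooth functions of $(y,t)$, evaluated at $t=\ve X$. By \eqref{Xest}, the coefficients of $B$ in the variables $(y,s)$ belong to $\cO(\eta)$. The Neumann condition on $\Sigma$ is $U_s=0$ at $s=0$.

For $1\le|j|\le N$ let
$$
f_{-j}=-f_j,\qquad x_j=X-f_j,\qquad \langle x_j\rangle=1+|x_j|,\qquad w_j=w(x_j),\qquad W=\sum_{1\le|j|\le N}w_j .
$$
The function $x_j$ involves only those $e_i$ whose gaps lie between the point and the $j$-th layer. Hence all its derivatives are $\lesssim\langle x_j\rangle$.

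\begin{lemma}\label{sums}
On $\cC$ the function $W$ is comparable to $\omega$, and $W\in\cO(\omega)$. For all $k$ and $\alpha$,
$$
\sum_j\langle x_j\rangle^kw_j\lesssim\omega,\qquad
\sum_j\langle x_j\rangle^k\,\big|\partial^\alpha(W^{p-1}-w_j^{p-1})\big|\,w_j\lesssim\eta^\sigma\omega .
$$
\end{lemma}

\begin{proof}
At a given point let $i$ minimize $|x_i|$. Then $|x_i|\lesssim1$, and $w_i$ is comparable to $\omega$. Write $W=w_i(1+\varrho)$.

On either side of the point, passing to the next layer multiplies $w_j$ by at most $C\eta$, and increases $|x_j|$ by an amount $\lesssim1$. Therefore $\varrho\le C$, $\sum_{j\ne i}\langle x_j\rangle^kw_j\lesssim\varrho w_i$, and all derivatives of $\varrho$ are $\lesssim\varrho$. This proves all assertions but the last, and bounds the last sum by $w_i^p\varrho$ up to logarithms.

Since $|x_i|+|x_j|\ge|\log\eta|-C$ for $j\ne i$, we also have $\varrho\le C\eta w_i^{-2}$. Hence
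$w_i^{p-1}\varrho\le Cw_i^{p-1-2\sigma}\eta^\sigma\le C\eta^\sigma$.
\end{proof}

\section{Outline of the proof}\label{s3}

We call a pair $(e,\phi)$ \emph{admissible} if
$$
e_j-e^*\in\cO(\kappa),\qquad \phi\in\cO(\kappa^4\omega),\qquad \phi_s=0\ \mbox{ at }s=0 .
$$
With such a pair we associate the positive function $U=W+\phi$ on $\cC$.

\begin{proposition}\label{approx}
For every $K\ge2$ and all small $\ve_0$ there is an admissible pair with $e_j-e^*\in\cO(\kappa^4)$ and $S(U)\in\cO(\ve_0^K\omega)$.
\end{proposition}

Let $\bn=\ve\nabla$, so that $|\bn\psi|^2=\psi_x^2+g^{kl}D_k\psi D_l\psi$, and let $dV=J\,dx\,d\sigma$. For $U$ as in Proposition \ref{approx}, consider
$$
\cL=-\ve^2\Delta+1-pU^{p-1},\qquad
Q(\psi)=\int_\cC\big(|\bn\psi|^2+(1-pU^{p-1})\psi^2\big)\,dV .
$$
Let $\lambda_1(\tau)\le\lambda_2(\tau)\le\cdots$ be the eigenvalues of $Q$ on $H^1(\cC)$ with respect to $\int\psi^2dV$. The coefficients are smooth in $\tau$, so each $\lambda_i$ is Lipschitz by the min-max principle.

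\begin{proposition}\label{cross}
If $\ve_0$ is small, then $\lambda_i'(\tau)\ge\ve_0^2$ at every point of differentiability where $|\lambda_i(\tau)|\le\ve_0^2$.
\end{proposition}

These propositions are proved in Sections \ref{s4} and \ref{s6}. To glue $U$ to the zero solution, multiply it by a cut-off function of $s$ that equals $1$ for $s\le L-2$ and $0$ for $s\ge L-1$. Extending by zero gives a function $u_0$ on $\Omega$ that satisfies the Neumann condition.

\begin{lemma}\label{glue}
For every $q\ge1$ there is $K$ such that the following holds for small $\ve_0$. If $|\lambda_i(\tau)|>\ve_0^q$ for all $i$, then \eqref{P} has a solution $u$ with $|u-u_0|+|\bn(u-u_0)|\le\ve^2$.
\end{lemma}

\begin{proof}
Let $\cL_0=-\ve^2\Delta+1-pu_0^{p-1}$ in $\Omega$, with the Neumann condition. We first show that $\cL_0$ has no eigenvalue with $|\lambda|\le\ve_0^q/2$. Otherwise let $\psi$ be a normalized eigenfunction. Put
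$$
\rho=\tfrac14\min\big\{(s-s_N-\tfrac12|\log\ve_0|^2)_+,\ \tfrac14|\log\ve_0|^2\big\},
$$
extended by a constant outside $\cC$. Testing with $e^{2\rho}\psi$ gives
$$
\int_\Omega|\bn(e^\rho\psi)|^2+\big(1-pu_0^{p-1}-\lambda-|\bn\rho|^2\big)e^{2\rho}\psi^2=0 .
$$
The bracket is at least $\frac12$ where $\rho>0$. So the $L^2$ norms of $\psi$ and $\bn\psi$ outside $\{s\le L-3\}$ are smaller than any power of $\ve_0$. Cutting $\psi$ off between $s=L-3$ and $s=L-2$ gives an approximate eigenfunction of $\cL$. Then some $|\lambda_i|\le\ve_0^q$, a contradiction.

The resulting $L^2$ bound and elliptic estimates on balls of radius $\ve$ give
$$
\|\cL_0^{-1}\|_{L^\infty\to L^\infty}\le C\ve^{-q-n/2}\le\ve^{-q-n}.
$$
Choose $K'\ge3$ with $K'\min\{1,p-1\}>q+n$, and take $K=K'+q+n+2$. The error of $u_0$ is at most $\ve^{K-1}$. Hence
$$
\psi\mapsto\cL_0^{-1}\big(\ve^2\Delta u_0-u_0+|u_0+\psi|^p-pu_0^{p-1}\psi\big)
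$$
is a contraction of the ball $\|\psi\|_\infty\le\ve^{K'}$. Its fixed point gives a nonzero Neumann solution $u=u_0+\psi$ of $-\ve^2\Delta u+u=|u|^p$. This solution is positive by the maximum principle. The gradient bound follows from elliptic estimates.
\end{proof}

\section{The local approximate solutions}\label{s4}

\subsection{The first approximation}
Let $(e,\phi)$ be admissible. We have
$$
W_{xx}-W+W^p=\sum_j(W^{p-1}-w_j^{p-1})w_j ,
$$
so Lemma \ref{sums} and \eqref{S} give
\begin{equation}\label{first}
S(U)\in\cO(\kappa^4\omega).
\end{equation}
Since $\eta^{1/2}\le\kappa^4$, we also have
\begin{equation}\label{cell}
U=w_j+\cO(\kappa^4)\quad\mbox{for }r_j\le s\le r_{j+1}.
\end{equation}
We need a finer description in the middle of the gaps. Let $G_j=\{|s-r_j|\le\Lambda+1\}\subset\cC$. There
\begin{equation}\label{omgap}
\omega\le C\kappa^{-1}e^{-\ell_j/2}\le C\kappa^3,\qquad \omega^{p-1}\le C\eta^{3(p-1)/8}\le C\kappa^4 .
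\end{equation}
Applying \eqref{w} to the two adjacent layers, we obtain
\begin{equation}\label{cosh}
U=2Ae^{-d_j/2}\cosh\big(x-X(r_j)\big)+\cO(\kappa^4\omega)\quad\mbox{in }G_j .
\end{equation}

\subsection{Correction of the profile}
Fix an odd function $\vartheta\in C_c^\infty(-1,1)$ with $\int\vartheta w'=1$. For $j\ge1$ let $\vartheta_j=\vartheta(x_j)=\vartheta(s-s_j)$.

\begin{lemma}\label{lin}
For $h\in\cO(\delta\omega)$ there are $\tilde\phi\in\cO(\delta\omega)$, with $\tilde\phi_s=0$ at $s=0$, and functions $c_j(y,\tau)\in\cO(\delta)$ such that
$$
\tilde\phi_{xx}-\tilde\phi+pW^{p-1}\tilde\phi-h-\sum_{j=1}^Nc_j\vartheta_j\in\cO(\kappa^4\delta\omega).
$$
\end{lemma}

\begin{proof}
Let $v$ be the even solution of $v''-v+pw^{p-1}v=0$ with $w'v'-w''v=1$. All its derivatives are $O(e^{|z|})$. Define
$$
\mathcal G(z,z')=\big(1_{z'<z}-\chi(z)\big)v(z)w'(z')-\big(1_{z'<z}-\chi(-z')\big)w'(z)v(z').
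$$
This kernel is continuous, and $\mathcal G(-z,-z')=\mathcal G(z,z')$. The first term vanishes unless $|z|\le1$ or $z$ lies between $0$ and $z'$. The second has the same property with $z$ and $z'$ exchanged. Hence $\mathcal G$ and its derivatives off the diagonal are $O(e^{-|z-z'|})$. By variation of constants, $\mathcal G$ is a right inverse of $\partial_z^2-1+pw^{p-1}$ on compactly supported functions orthogonal to $w'$.

Extend $h$ evenly to $|s|\le L$, and by zero beyond. For $1\le|j|\le N$ put
$$
h_j=\frac{w_j}Wh+c_j\vartheta(x_j),\qquad c_j=-\int\frac{w_j}Wh\,w'(x_j)\,dx\in\cO(\delta),
$$
$$
\phi_j(s)=\int_{-L}^L\mathcal G\big(x_j(s),x_j(s')\big)\,h_j(s')\,X_s(s')\,ds' .
$$
Then $\partial_x^2\phi_j-\phi_j+pw_j^{p-1}\phi_j=h_j$. On $\cC$ we have
$$
|\partial^\alpha\phi_j|\lesssim\delta\langle x_j\rangle^{C_\alpha}w_j .
$$
If $\alpha$ contains at most one $s$-derivative, this follows from the bound on the kernel. The other cases then follow from the equation.

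The sum $\tilde\phi=\sum_j\phi_j$ is even and $C^1$ in $s$. The remaining error is $p\sum_j(W^{p-1}-w_j^{p-1})\phi_j$, so Lemma \ref{sums} completes the proof.
\end{proof}

\subsection{The balance of momentum}
We do not project the equation on each layer separately. Instead we consider the total force on the layers $j,\dots,N$, normalized as
$$
\Phi_j(y,\tau)=\frac1{\ve N_j}\int_{r_j\le s\le L}S(U)\,U_x\,dx .
$$

\begin{lemma}\label{flux}
For every admissible pair,
\begin{equation}\label{Phi}
\Phi_j-mH\big(\exp(e^*-e_j)-1\big)\in\cO(\kappa^4).
\end{equation}
\end{lemma}

\begin{proof}
We have $D_kU\in\cO(\eta\omega)$, while $D_kg^{kl}$ and $\partial_xg^{kl}$ belong to $\cO(\ve)$. Therefore
$$
U_xg^{kl}D_kD_lU=D_kV^k-\tfrac12\partial_x\big(g^{kl}D_kUD_lU\big)+\cO(\ve\eta\omega^2),
$$
where $V^k=g^{kl}U_xD_lU\in\cO(\eta\omega^2)$. By \eqref{Xest},
$$
D_kV^k=-\partial_x(\ve X_kV^k)+\ve\partial_kV^k+\ve(\partial_xX_k)V^k=-\partial_x(\ve X_kV^k)+\cO(\ve\eta\omega^2).
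$$
Since $H_t-H\in\cO(\eta)$, it follows that
$$
S(U)U_x=\partial_xE-\ve HU_x^2+\cO(\ve\eta\omega^2),\qquad
E=\frac{U_x^2-U^2}2+\frac{U^{p+1}}{p+1}+\cO(\eta^2\omega^2).
$$
Integrate this over $r_j\le s\le L$. By \eqref{cell}, $\int U_x^2\,dx=N_j(m+\cO(\kappa^4))$, and clearly $\int\omega^2dx\le CN_j$. The value of $E$ at $s=L$ is smaller than any power of $\ve_0$. By \eqref{omgap} and \eqref{cosh},
$$
E|_{s=r_j}=-2A^2e^{-d_j}+\cO(\kappa^4e^{-\ell_j}).
$$
Finally $e^{-\ell_j}=\ve_0N_j$ and $2A^2e^{-d_j}=\ve N_jmH\exp(e^*-e_j)$.
\end{proof}

\subsection{Improvement to any order}

\begin{proof}[Proof of Proposition \ref{approx}]
Suppose that we have an admissible pair with $e_j-e^*\in\cO(\kappa^4)$, and smooth functions $c_j(y,\tau)$, such that for some $\delta\le\kappa^4$
\begin{equation}\label{ind}
S(U)-\sum_jc_j\vartheta_j\in\cO(\delta\omega),\qquad \Phi_j\in\cO(\delta).
\end{equation}
By \eqref{first} and \eqref{Phi}, this holds with $\delta=\kappa^4$ for $e_j=e^*$, $\phi=0$ and $c_j=0$. We show how to replace $\delta$ by $\kappa^3\delta$.

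\smallskip
\noindent{\bf Step 1.} Apply Lemma \ref{lin} to $h=\sum c_j\vartheta_j-S(U)$, and replace $\phi$ by $\phi+\tilde\phi$. We have
$$
S(U+\tilde\phi)=S(U)+\tilde\phi_{xx}-\tilde\phi+pW^{p-1}\tilde\phi+\cO(\kappa^4\delta\omega).
$$
So the first relation in \eqref{ind} now holds with $\kappa^4\delta$ and new $c_j$.

To control $\Phi_j$, apply \eqref{Phi} to the admissible family $(e,\phi+\lambda\kappa^4\delta^{-1}\tilde\phi)$ with the extra parameter $\lambda\in[0,1]$. It gives $\partial_\lambda\Phi_j\in\cO(\kappa^4)$. Integrating up to $\lambda=\delta\kappa^{-4}$, we see that $\Phi_j$ remains in $\cO(\delta)$.

\smallskip
\noindent{\bf Step 2.} Keep $\phi$ fixed as a function of $(y,\tau,s)$. Replace $e_j$ by $e_j+\tilde e_j$, where $\tilde e_j=\Phi_j/(mH)\in\cO(\delta)$.

Apply \eqref{first} and \eqref{Phi} to the admissible family $(e+\lambda\kappa\delta^{-1}\tilde e,\phi)$, and integrate the $\lambda$-derivatives up to $\lambda=\delta/\kappa$. We find that $S(U)$ changes by $\cO(\kappa^3\delta\omega)$, and that the expression in \eqref{Phi} changes by $\cO(\kappa^3\delta)$. On the other hand, $mH\exp(e^*-e_j)$ changes by $-\Phi_j+\cO(\kappa^4\delta)$. Thus \eqref{ind} holds with $\kappa^3\delta$.

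\smallskip
\noindent{\bf Step 3.} Since $\kappa$ is a fixed power of $\ve_0$, finitely many repetitions give $\delta\le\ve_0^K$. It remains to bound $c_j$. By \eqref{cell} and \eqref{ind},
$$
c_j\big(1+\cO(\kappa^4)\big)+\cO(\delta)=\int_{r_j\le s\le r_{j+1}}S(U)U_x\,dx=\ve N_j\Phi_j-\ve N_{j+1}\Phi_{j+1},
$$
where the last term is absent for $j=N$. Hence $c_j\in\cO(\delta)$, and $S(U)\in\cO(\ve_0^K\omega)$.
\end{proof}

\section{Derivation of the reduced quadratic form: Toda system}\label{s5}

Let $U$ be given by Proposition \ref{approx}. The operator $-\partial_z^2+1-pw^{p-1}$ on $\R$ has kernel spanned by $w'$. Since $w'$ has exactly one zero, there is exactly one negative eigenvalue $-\lambda_*$. Its eigenfunction is $Z=w^{(p+1)/2}$. The quadratic form is coercive in $H^1$ on functions orthogonal to $w'$ and $Z$.

Multiply $w'$ and $Z$ by an even cut-off function that equals $1$ on $[-\Lambda,\Lambda]$ and vanishes outside $[-\Lambda-1,\Lambda+1]$. Translate the results to $s_j$, and call them $\hat w_j(s)$ and $\hat Z_j(s)$. We normalize $\int\hat Z_j^2ds=1$. These functions are mutually orthogonal and do not depend on $(y,\tau)$. Their supports avoid the sets $G_i$, and $X_s=1$ on them.

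We next describe a displacement of the $j$-th layer by $b_j(y)$. Set $b_0=0$ and $\bar b_j=b_j-b_{j-1}$. Let $\chi_j^\pm=\chi(s-r_j\mp\Lambda)$, and define
\begin{align*}
\beta&=\bar b_1\chi_1^++\frac12\sum_{j\ge2}\bar b_j(\chi_j^-+\chi_j^+),\\
\gamma&=\bar b_1(1-\chi_1^+)+\frac12\sum_{j\ge2}\bar b_j(\chi_j^--\chi_j^+),\qquad
\psi_0=\beta U_x+\gamma U .
\end{align*}
Between $G_j$ and $G_{j+1}$, or beyond $G_N$ if $j=N$, we have $\psi_0=b_jU_x$. Inside $G_j$, the term $\gamma U$ makes each of the two exponentials in \eqref{cosh} move with the layer that produces it.

Let $\mathcal V$ be the space of triples $\mathbf v=(b,a,\psi_2)$ with $a,b\in H^1(\Sigma;\R^N)$, $\psi_2\in H^1(\cC)$ and
$$
\int\psi_2\hat w_j\,ds=\int\psi_2\hat Z_j\,ds=0\quad\mbox{for all $j$ and almost all $y$}.
$$
This space does not depend on $\tau$. Put
$$
\psi_1=\sum_ja_j\hat Z_j+\psi_2,\qquad \Psi_\tau\mathbf v=\psi_0+\psi_1 .
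$$
Since $\int(\Psi_\tau\mathbf v)\hat w_j\,ds=b_j\int U_x\hat w_j\,ds$ and the last integral is close to $m$, the map $\Psi_\tau$ is an isomorphism of $\mathcal V$ onto $H^1(\cC)$. We use the norms
\begin{align*}
\|\psi\|_*^2&=\int_\cC\big(\psi^2+\psi_s^2+\ve_0^2|\nabla_y\psi|^2\big)\,ds\,d\sigma,\\
\|\mathbf v\|^2&=\sum_j\int_\Sigma\big(e^{-\ell_j}\bar b_j^2+\ve_0^2|\nabla b_j|^2\big)+\|\psi_1\|_*^2 .
\end{align*}
We have $\sum_ie^{\ell_i}\le\ve_0^{-1}(1+\log N)$. The Cauchy--Schwarz inequality thus gives $b_j^2\lesssim\ve_0^{-1}\sum_ie^{-\ell_i}\bar b_i^2$, and so
\begin{equation}\label{hardy}
\ve^2\sum_j\int_\Sigma b_j^2\lesssim\eta\|\mathbf v\|^2 .
\end{equation}
Consequently the form $\mathbf M_\tau(\mathbf v)=\int(\Psi_\tau\mathbf v)^2dV$ satisfies
\begin{equation}\label{mass}
\mathbf M_\tau(\mathbf v)+|\partial_\tau\mathbf M_\tau(\mathbf v)|\lesssim\eta\,\ve_0^{-2}\|\mathbf v\|^2 .
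\end{equation}

The main terms of $\mathbf Q_\tau(\mathbf v):=Q(\Psi_\tau\mathbf v)$ are
$$
\mathcal K_b=m\ve^2\sum_j\int_\Sigma|\nabla b_j|^2,\qquad
\mathcal K_a=\ve^2\sum_j\int_\Sigma|\nabla a_j|^2,\qquad
\mathcal A=\lambda_*\sum_j\int_\Sigma a_j^2,
$$
together with the form of the linearized Toda system,
$$
\cT=m\ve\int_\Sigma H\Big(2N_1\bar b_1^2+\sum_{j\ge2}N_j\bar b_j^2\Big).
$$
By {\bf(A)}, $\|\mathbf v\|^2$ is comparable to $\mathcal K_b+\cT+\mathcal K_a+\mathcal A+\|\psi_2\|_*^2$, uniformly in $\ve_0$ and $N$.

\begin{lemma}\label{normal}
We have
$$
\mathbf Q_\tau(\mathbf v)=(\mathcal K_b-\cT)+(\mathcal K_a-\mathcal A)+Q^\perp(\psi_2)+\mathcal R(\mathbf v),
$$
where $Q^\perp$ and $\mathcal R$ are quadratic forms with
$$
Q^\perp(\psi_2)\ge c\|\psi_2\|_*^2,\qquad |\partial_\tau Q^\perp(\psi_2)|\lesssim\|\psi_2\|_*^2,\qquad
|\mathcal R(\mathbf v)|+|\partial_\tau\mathcal R(\mathbf v)|\lesssim\kappa\|\mathbf v\|^2 .
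$$
\end{lemma}

The proof is given in Appendix \ref{app}.

\section{The choice of the parameter}\label{s6}

\subsection{Motion of the small eigenvalues}

\begin{proof}[Proof of Proposition \ref{cross}]
Write $\lambda=\lambda_i(\tau)$. Take normalized eigenvectors $\mathbf v'$ for $\lambda_i(\tau')$, with $\tau'\to\tau$. Along a subsequence they converge, weakly in $H^1$ and strongly in $L^2$, to a normalized eigenvector $\mathbf v$ for $\lambda$. In terms of the associated bilinear forms,
$$
(\lambda_i(\tau')-\lambda)\,\mathbf M_{\tau'}(\mathbf v',\mathbf v)
=(\mathbf Q_{\tau'}-\mathbf Q_\tau)(\mathbf v',\mathbf v)-\lambda(\mathbf M_{\tau'}-\mathbf M_\tau)(\mathbf v',\mathbf v).
$$
Dividing by $\tau'-\tau$ and passing to the limit gives
\begin{equation}\label{HF}
\lambda_i'(\tau)\,\mathbf M_\tau(\mathbf v)=\partial_\tau\mathbf Q_\tau(\mathbf v)-\lambda\,\partial_\tau\mathbf M_\tau(\mathbf v).
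\end{equation}

Test the eigenvalue equation for $\mathbf v=(b,a,\psi_2)$ with $(b,0,0)$, $(0,a,0)$ and $(0,0,\psi_2)$. Each of these has norm at most $C\|\mathbf v\|$. By Lemma \ref{normal}, \eqref{mass} and $|\lambda|\le\ve_0^2$,
$$
|\mathcal K_b-\cT|+|\mathcal K_a-\mathcal A|+\|\psi_2\|_*^2\lesssim\kappa\|\mathbf v\|^2 .
$$
In particular $\mathcal K_b+\mathcal K_a\ge c\|\mathbf v\|^2$.

For fixed $\mathbf v$, the terms $\mathcal K_b$ and $\mathcal K_a$ are proportional to $\ve^2$, the term $\cT$ is proportional to $\ve$, and $\mathcal A$ is constant. So the right side of \eqref{HF} equals
$$
2\mathcal K_b-\cT+2\mathcal K_a+o(1)\|\mathbf v\|^2=\mathcal K_b+2\mathcal K_a+o(1)\|\mathbf v\|^2\ge\frac c2\|\mathbf v\|^2 .
$$
By \eqref{mass}, $\mathbf M_\tau(\mathbf v)=o(\ve_0^{-2})\|\mathbf v\|^2$. Hence $\lambda_i'(\tau)\ge\ve_0^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\mu=\sigma(1-\theta)/4$, so that $\kappa^2=\ve_0^\mu$. Define $\mathcal E$ as the set of $\ve\in(0,1)$ for which the conclusion fails for some $N\le\ve^{-\theta}$. Fix $q\ge1$. Take $K$ from Lemma \ref{glue} for the exponent $q+n+3$, and put $\delta=\ve_0^{q+n+3}$.

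For each $N\le\ve_0^{-\theta}$ we have $Q(\psi)\ge c\|\psi\|_*^2-C\int\psi^2\,ds\,d\sigma$, uniformly in $\tau$. Compare $Q$ with the Neumann problem for $-\partial_s^2-\ve_0^2\Delta_\Sigma$ on $\cC$. This shows that at most $CL\ve_0^{1-n}\le\ve_0^{-n}$ of the functions $\lambda_i$ ever take a value below $1$.

By Proposition \ref{cross}, each $\lambda_i$ can cross $[-\delta,\delta]$ only upwards. It does so during a $\tau$-interval of length at most $2\delta\ve_0^{-2}$. Summing over $i$ and $N$, we find that outside a set of $\tau$ of measure at most
$$
\ve_0^{-1}\cdot\ve_0^{-n}\cdot2\delta\ve_0^{-2}=2\ve_0^q
$$
the hypothesis of Lemma \ref{glue} holds for all $N\le\ve_0^{-\theta}$ at once.

The resulting solutions satisfy \eqref{shape}. Indeed, $\phi$ and the reflected terms $\sum_{j<0}w_j$ are $\lesssim\kappa^4$, and all the $w_j$ are negligible for $s\ge L-2$. They satisfy \eqref{gaps} by \eqref{d}, because $|e_j-e^*|\lesssim\kappa^4$ and
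$$
\ell_j+e^*=\log\frac{2A^2}{m\ve N_jH}.
$$
Thus $|\mathcal E\cap[\ve_0,2\ve_0]|\le4\ve_0^{q+1}$ for all small $\ve_0$. Summing over dyadic intervals completes the proof. \qed

\appendix

\section{The computation of the quadratic form}\label{app}

We prove Lemma \ref{normal}. Call a term \emph{negligible} if it is $\lesssim\kappa\|\mathbf v\|^2$ in absolute value. Every error below is an integral of coefficients of class $\cO$ against quadratic expressions in $\mathbf v$ that do not depend on $\tau$. Its $\tau$-derivative therefore obeys the same bound. Recall also that each interval $[r_j,r_{j+1}]$ has length $\lesssim1$.

\medskip
\noindent$\bullet$ \emph{Two identities.} For a smooth function $Y$, integration by parts gives
$$
Q(\beta Y,\psi)=\int\big(Y\bn\beta\cdot\bn\psi-\psi\,\bn\beta\cdot\bn Y+\beta\psi\,\cL Y\big)\,dV+\mbox{boundary terms}.
$$
We apply this to the products $\beta U_x$ and $\gamma U$. There is no boundary term at $s=0$, since $\beta=0$ and $U_x=0$ there. The terms at $s=L$ contain the factor $\exp(-|\log\ve_0|^2)$, and are negligible by \eqref{hardy} and the trace inequality. Put $F=U_x\bn\beta+U\bn\gamma$. Up to negligible terms,
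\begin{align}
Q(\psi_0)&=\int\Big(|F|^2+2\gamma\,\bn\beta\cdot(U_x\bn U-U\bn U_x)\nonumber\\
&\qquad\qquad+\beta(\beta U_x+2\gamma U)\cL U_x+\gamma^2U\cL U\Big)dV,\label{Q00}\\
Q(\psi_0,\psi_1)&=\int\Big(F\cdot\bn\psi_1-\psi_1\big(\bn\beta\cdot\bn U_x+\bn\gamma\cdot\bn U\big)\nonumber\\
&\qquad\qquad+\psi_1\big(\beta\cL U_x+\gamma\cL U\big)\Big)dV.\label{Q01}
\end{align}
The function $\beta$ may be large, but it appears undifferentiated only next to $\cL U_x$.

\medskip
\noindent$\bullet$ \emph{The terms containing $\cL U$.} The function $\gamma$ is supported in the sets $G_j$, where $|\gamma|\le|\bar b_j|$. There $\cL U=(1-p)U^p-S(U)\in\cO(\kappa^4\omega)$. By \eqref{omgap},
$$
|\gamma\cL U|\lesssim\kappa^3e^{-\ell_j/2}|\bar b_j|,\qquad |\gamma U|\lesssim\kappa^{-1}e^{-\ell_j/2}|\bar b_j| .
$$
So these terms are negligible.

\medskip
\noindent$\bullet$ \emph{The terms containing $\cL U_x$.} Differentiating \eqref{S} in $x$ and using $S(U)\in\cO(\ve^2\omega)$ gives
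$$
\cL U_x=\ve(\partial_tg^{kl})D_kD_lU+\cO(\ve^2\omega).
$$
By \eqref{Xest}, $D_kD_lU=\ve^2X_kX_lU_{xx}+\cO(\ve\omega)$. Hence
$$
\cL U_x=\ve\Theta U_{xx}+\cO(\ve^2\omega),\qquad \Theta\in\cO(\eta^2),\quad\partial_x\Theta\in\cO(\ve).
$$
By \eqref{hardy}, the $L^2$ norm of $\ve\beta\omega$ is $\lesssim\kappa^4\|\mathbf v\|$. This disposes of $\beta\psi_1\cL U_x$ and $\beta\gamma U\cL U_x$. In the remaining term we integrate by parts in $x$. Up to a negligible term at $s=L$,
$$
\int\beta^2U_x\cL U_x\,dV=-\int\ve\Theta\,\beta\beta_xU_x^2\,dV+\int\beta^2\,\cO(\ve^2\omega^2)\,dV .
$$
Both integrals are negligible, because the $L^2$ norm of $\beta_xU_x$ is $\lesssim\kappa^{-1}\|\mathbf v\|$.

\medskip
\noindent$\bullet$ \emph{The field $F$.} Its $x$-component is $P=U_x\beta_x+U\gamma_x$. This is a sum of constant multiples of
$$
\bar b_j\,(\partial_x\chi_j^-)(U_x+U)\qquad\mbox{and}\qquad \bar b_j\,(\partial_x\chi_j^+)(U_x-U).
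$$
In each of them the larger exponential in \eqref{cosh} cancels. The same is true of $P'=U_{xx}\beta_x+U_x\gamma_x$. Therefore $P$ and $P'$ have the form $\bar b_j\,\cO(\kappa e^{-\ell_j/2})$ in $G_j$, and vanish elsewhere. Their $L^2$ norms are $\lesssim\kappa\|\mathbf v\|$.

The tangential components of $F$ are $\ve(U_x\partial_k\beta+U\partial_k\gamma)-\ve X_kP$. By \eqref{cell} and \eqref{omgap}, they equal
$$
\ve\sum_j\hat w_j\,\partial_kb_j
$$
up to an error of $L^2$ norm $\lesssim\kappa\|\mathbf v\|$. Moreover $J-1$ and $g_t-g_0$ belong to $\cO(\eta)$, and $D_k=\ve\partial_k+\cO(\eta)\partial_s$. It follows that $\int|F|^2dV-\mathcal K_b$ is negligible. So is $\int F\cdot\bn\psi_1\,dV$, because $\int\hat w_j\,\partial_l\psi_1\,ds=0$.

In the middle term of \eqref{Q01}, the $x$-components give $\psi_1P'$. The tangential components contain the factors $D_lU_x,\,D_lU\in\cO(\eta\omega)$. Both parts are negligible. We conclude that $Q(\psi_0,\psi_1)$ is negligible.

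\medskip
\noindent$\bullet$ \emph{The Toda term.} The second term of \eqref{Q00} is supported in the sets $G_j$. Its tangential part contains a factor of class $\cO(\eta\omega^2)$ and is negligible. For the normal part, \eqref{cosh} and $e_j-e^*\in\cO(\kappa^4)$ give
$$
U_x^2-UU_{xx}=-4A^2e^{-d_j}+\cO(\kappa^2e^{-\ell_j})=-2m\ve N_jH+\cO(\kappa^2e^{-\ell_j})\quad\mbox{in }G_j .
$$
From the definitions of $\beta$ and $\gamma$,
$$
\int_{G_1}2\gamma\beta_x\,dx=\bar b_1^2,\qquad \int_{G_j}2\gamma\beta_x\,dx=\frac12\bar b_j^2\quad(j\ge2).
$$
So this term equals $-\cT$ up to a negligible error. Altogether $Q(\psi_0)-(\mathcal K_b-\cT)$ is negligible.

\medskip
\noindent$\bullet$ \emph{The form on $\psi_1$.} Up to a negligible term, $Q(\psi_1)$ equals $Q^\perp(\psi_1)$, where
$$
Q^\perp(\psi)=\int_\cC\big(\psi_x^2+\ve^2|\nabla_y\psi|^2+(1-pW^{p-1})\psi^2\big)X_s\,ds\,d\sigma .
$$
The bound on $\partial_\tau Q^\perp$ follows from \eqref{Xest} and Lemma \ref{sums}. On the support of $\hat Z_j$ we have
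$$
(-\partial_s^2+1-pW^{p-1})\hat Z_j=-\lambda_*\hat Z_j+\cO(\kappa).
$$
Both $\psi_2$ and $\nabla_y\psi_2$ are orthogonal to $\hat Z_j$. Hence $Q^\perp(\psi_1)=\mathcal K_a-\mathcal A+Q^\perp(\psi_2)$, up to a negligible term.

It remains to prove coercivity. Choose functions of $s$ with $\rho_0^2+\sum_{j\ge1}\rho_j^2=1$ and $|\rho_j'|\le C/\Lambda$. For $j\ge1$ we require $\rho_j=1$ for $|s-s_j|\le\Lambda+1$ and $\rho_j=0$ for $|s-s_j|\ge3\Lambda$. Then
$$
Q^\perp(\psi_2)=\sum_{j\ge0}Q^\perp(\rho_j\psi_2)+o(1)\|\psi_2\|_*^2 .
$$
On the support of $\rho_0$ we have $W=o(1)$. On the support of $\rho_j$, $j\ge1$, we have $X_s=1$ and $W^{p-1}=w_j^{p-1}+o(1)$. Moreover $\rho_j\psi_2$ is orthogonal to $\hat w_j$ and $\hat Z_j$, which are $o(1)$-close in $L^2$ to the translates of $w'$ and $Z/\|Z\|_{L^2}$. The coercivity for a single layer therefore gives $Q^\perp(\rho_j\psi_2)\ge c\|\rho_j\psi_2\|_*^2$ for all $j\ge0$, with $c$ independent of $j$ and $N$. Summing over $j$ completes the proof. \qed

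\begin{thebibliography}{99}

\bibitem{AMN} A. Ambrosetti, A. Malchiodi and W.-M. Ni, Singularly perturbed elliptic equations with symmetry: existence of solutions concentrating on spheres, II, Indiana Univ. Math. J. 53 (2004).

\bibitem{AWZ} W. Ao, J. Wei and J. Zeng, An optimal bound on the number of interior spike solutions for the Lin--Ni--Takagi problem, J. Funct. Anal. 265 (2013).

\bibitem{dPKW} M. del Pino, M. Kowalczyk and J. Wei, The Toda system and clustering interfaces in the Allen--Cahn equation, Arch. Ration. Mech. Anal. 190 (2008).

\bibitem{dPKWY} M. del Pino, M. Kowalczyk, J. Wei and J. Yang, Interface foliation near minimal submanifolds in Riemannian manifolds with positive Ricci curvature, Geom. Funct. Anal. 20 (2010).

\bibitem{FM} P. Felmer and S. Mart\'{\i}nez, Thick clusters for the radially symmetric nonlinear Schr\"odinger equation, Calc. Var. Partial Differential Equations 31 (2008).

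\bibitem{LNT} C.-S. Lin, W.-M. Ni and I. Takagi, Large amplitude stationary solutions to a chemotaxis system, J. Differential Equations 72 (1988).

\bibitem{LNW} F.-H. Lin, W.-M. Ni and J. Wei, On the number of interior peak solutions for a singularly perturbed Neumann problem, Comm. Pure Appl. Math. 60 (2007).

\bibitem{MaM} F. Mahmoudi and A. Malchiodi, Concentration on minimal submanifolds for a singularly perturbed Neumann problem, Adv. Math. 209 (2007).

\bibitem{MM1} A. Malchiodi and M. Montenegro, Boundary concentration phenomena for a singularly perturbed elliptic problem, Comm. Pure Appl. Math. 55 (2002).

\bibitem{MM2} A. Malchiodi and M. Montenegro, Multidimensional boundary layers for a singularly perturbed Neumann problem, Duke Math. J. 124 (2004).

\bibitem{MNW} A. Malchiodi, W.-M. Ni and J. Wei, Multiple clustered layer solutions for semilinear Neumann problems on a ball, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005).

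\bibitem{MW} A. Malchiodi and J. Wei, Boundary interface for the Allen--Cahn equation, J. Fixed Point Theory Appl. 1 (2007).

\bibitem{Ni} W.-M. Ni, Diffusion, cross-diffusion, and their spike-layer steady states, Notices Amer. Math. Soc. 45 (1998).

\bibitem{NT} W.-M. Ni and I. Takagi, On the shape of least-energy solutions to a semilinear Neumann problem, Comm. Pure Appl. Math. 44 (1991).

\bibitem{WY} J. Wei and J. Yang, Toda system and interior clustering line concentration for a singularly perturbed Neumann problem in two dimensional domain, Discrete Contin. Dyn. Syst. 22 (2008).

\end{thebibliography}

\end{document}
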